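\documentclass[3p,10pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
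\title{Distribution of Artin-Schreier Towers over Tame Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\journal{}
\begin{abstract}
We extend Lagemann's asymptotic formula for the conductors of abelian $p$-extensions in characteristic $p$ to two classes of groups that need not be abelian or nilpotent. They include the one-dimensional affine groups in characteristic $p$ and the Borel subgroups of $\mathrm{GL}_k(\FF_{p^f})$ for $k<p$. The formulas hold over every global function field of characteristic $p$ and have a power saving error term. We also determine the distribution of discriminants for the Frobenius groups $C_p\rtimes C_m$ of odd order.
\end{abstract}
\end{frontmatter}

\section{Main results}

Fix a global function field $F$ of characteristic $p$ with full constant field $\FF_q$. The conductor of a finite Galois extension $E/F$ is the divisor $\mf{f}(E/F)=\prod\p^{n_\p}$, where $n_\p$ is the least integer $n\geq0$ for which the $n$-th upper ramification group at $\p$ is trivial. For abelian extensions this is the conductor of class field theory. Writing $\Norm{\mf{m}}=q^{\deg\mf{m}}$, we study
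$$ C(F,G;X)=\big|\{E/F:\Gal(E/F)\simeq G,\ \Norm{\mf{f}(E/F)}\leq X\}\big|,\qquad
\Phi(F,G;s)=\sum_{\Gal(E/F)\simeq G}\Norm{\mf{f}(E/F)}^{-s}, $$
where $E$ lies in a fixed separable closure of $F$. We say that a power series $\Phi(s)$ in $q^{-s}$ has \emph{growth} $(\alpha,\beta)$ if it converges for $\Re(s)>\alpha$ and if, for some integer $\ell\geq1$ and some $\delta>0$, the function $(1-q^{\ell(\alpha-s)})^\beta\,\Phi(s)$ extends holomorphically to $\Re(s)>\alpha-\delta$ and is nonzero at $s=\alpha$.

Throughout, $G$ is a finite group whose commutator subgroup is a $p$-group. Thus $G=P\rtimes H$, where $P$ is a $p$-group and $H$ is abelian of order $m$ prime to $p$. We fix a primitive $m$-th root of unity $\xi\in\Fb$. If $P$ is abelian and $h\in H$, let $r_i(h,j)$ be the multiplicity of $\xi^j$ as an eigenvalue of $h$ on $p^{i-1}P/p^iP$, and put
$$ d_P(h,n)=\sum_{i\geq1}\ \sum_{\substack{0<j<mn/p^{i-1}\\ p\,\nmid\, j}} r_i(h,j). $$

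\begin{theorem}\label{main1}
Let $G=P\rtimes H$ be nontrivial, with $P$ abelian of exponent $p^e$. Let
$$ \alpha(G)=\max\left\{\frac{1+d_P(h,n)}{n}: h\in H,\ 1\leq n\leq p^e,\ (h,n)\neq(1,1)\right\}, $$
and let $\beta(F,G)$ be the number of orbits of $(h,n)\mapsto(h^q,n)$ on the pairs attaining the maximum. Then $\Phi(F,G;s)$ has abscissa of convergence $\alpha(G)$. If the commutator subgroup of $G$ is elementary abelian or trivial, then $\Phi(F,G;s)$ is meromorphic for $\Re(s)>\alpha(G)-1/(2p^e)$ and has growth $(\alpha(G),\beta(F,G))$.
\end{theorem}

Next let $P$ have exponent $p$ and nilpotency class less than $p$, and let $\g$ be its Lie algebra over $\FF_p$ in the sense of Lazard \cite{Lazard}. For $h\in H$ of order $o$, put $\xi_o=\xi^{m/o}$ and let $\g_a\subseteq\g\otimes\Fb$ be the eigenspace of $h$ for $\xi_o^a$. We call $h$ \emph{small} if $\g_0=0$ and
$$ [\g_{a_1},[\g_{a_2},\ldots,\g_{a_k}]]=0\qquad\text{whenever } k\geq1,\ \ 0<a_i<o,\ \ a_1+\dots+a_k\geq p. $$

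\begin{theorem}\label{main2}
Let $G=P\rtimes H$, where $P$ has order $p^r>1$, exponent $p$ and class less than $p$. Suppose that $H$ contains a small element. Then $\Phi(F,G;s)$ has growth $(\alpha(G),\beta(F,G))$, where $\alpha(G)=r+1$ and $\beta(F,G)$ is the number of orbits of $h\mapsto h^q$ on the set $T(G)\subseteq H$ defined in Section~\ref{SecLazard}. This set is independent of $F$. It contains all small elements, and all its elements satisfy $\g_0=0$.
\end{theorem}

For the counting functions, these two theorems have the following meaning.

\begin{theorem}\label{main3}
Let $G$ be as in the last assertion of Theorem~\ref{main1} or as in Theorem~\ref{main2}. There are $\ell\geq1$, $\delta>0$ and polynomials $Q_1,\ldots,Q_\ell$, each of degree $\beta(F,G)-1$ with positive leading coefficient, such that
$$ C(F,G;X)=X^{\alpha(G)}\,Q_j(\log X)+O\big(X^{\alpha(G)-\delta}\big)\qquad\text{for } X=q^n,\ n\equiv j \bmod \ell. $$
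\end{theorem}

No condition is imposed on $q$ or on the genus of $F$. Here are some examples.
\begin{center}
\begin{tabular}{lll}
$G$ & $\alpha(G)$ & $\beta(F,G)$\\ \hline
Frobenius group $C_p\rtimes C_m$, $1<m\mid p-1$ & $2$ & $m-1$\\
$\mathrm{AGL}_1(\FF_{2^k})$, $p=2$, $k\geq2$ (for $k=2$ this is $A_4$) & $k$ & $\gcd(k,\log_2q)$\\
Frobenius group $P\rtimes C_m$ with $P$ of order $p^r$, & $r+1$ & number of orbits\\
\quad exponent $p$ and class $c$, where $p>c(m-1)$ & & of $q$ on $(\ZZ/m)\setminus\{0\}$\\
Borel subgroup of $\mathrm{GL}_k(\FF_{p^f})$, $2\leq k<p$ & $1+fk(k-1)/2$ & as in Theorem~\ref{main2}
\end{tabular}
\end{center}
In the second line, $d_P(\xi^j,1)$ is the binary digit sum of $j$ for $0\leq j<m$. In the third line every $h\neq1$ is small, and in the fourth $\mathrm{diag}(\xi_{p-1}^{k-1},\ldots,\xi_{p-1},1)$ is small. In particular, the derived length of $G$ is not bounded.

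For $H=1$, the numbers $\alpha(G)$ and $\beta(F,G)$ and the half plane in Theorem~\ref{main1} are those of Lagemann \cite[Theorems 1.1 and 1.2, Proposition 6.4]{Lagemann2015}. He \cite{He} has treated all abelian groups, with local conditions and an explicit constant; we do not compute the constants. For other orderings of abelian $p$-extensions see \cite{Gundlach1,Gundlach2,Potthast}. Gundlach and Seguin \cite{GS1,GS2} study $p$-groups of class two over $\FF_q(t)$, ordered by the last ramification jump. Extensions of \emph{local} fields with group $C_p\rtimes C_m$ were counted by Kl\"uners and M\"uller \cite{KM}, Tavernier and Yasuda \cite{TY}, and Seguin \cite{Seguin}, who also announces a sequel on $C_p\rtimes C_{p-1}$ over rational function fields. Our theorems do not cover nonabelian $p$-groups themselves. Section~\ref{SecDisc} explains what obstructs the removal of the last hypothesis of Theorem~\ref{main1}.

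The local extensions are counted by a \emph{Hasse} formula if $P$ is abelian, and otherwise by a \emph{Lazard} formula, which rests on Abrashkin's normal forms \cite{Abrashkin}. A \emph{Poisson} formula, in the tradition of \cite{Wright,FLN,AO,He}, counts the global extensions above one $H$-extension. Its dual terms are controlled by logarithmic differentials, an idea taken from \cite{Lagemann2012}.\footnote{Gundlach \cite{Gundlach2} observed that Proposition 4.2 of \cite{Lagemann2015} needs a correction for exponents larger than $p$. We do not use it.} The main point is that, for an elementary abelian commutator subgroup, only finitely many dual terms occur for \emph{all} $H$-extensions together. An \emph{Euler} formula then gives Theorem~\ref{main1}. For Theorem~\ref{main2} we descend along a chief series, as Kl\"uners and Malle do for nilpotent groups \cite{KMalle}, and a \emph{Rankin} formula shows that the failure of the local-global principle is negligible at each step. This needs a bound for $p$-torsion in class groups, which is proved in the appendix. A \emph{Cauchy-Tauber} formula concludes.

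\section{Consequences for discriminants and class groups}\label{SecDisc}

Let $Z(F,G;X)$ be the number of Galois extensions $E/F$ with group $G$ whose discriminant has norm at most $X$. The proofs in this section use results of the later sections, which do not depend on it.

\begin{theorem}\label{disc}
Let $m>1$ be an odd divisor of $p-1$, let $G=C_p\rtimes C_m$ be the Frobenius group, and let $a=pm+p-2$. There are $\ell\geq1$ and $\delta,c_1,\ldots,c_\ell>0$ such that
$$ Z(F,G;X)=c_jX^{2/a}+O\big(X^{2/a-\delta}\big)\qquad\text{for } X=q^n,\ n\equiv j\bmod\ell. $$
\end{theorem}
\begin{proof}
We apply Proposition~\ref{Rankin} with $r=1$ and $T=\{h\}$, where $h$ acts on $C_p$ by $\xi\in\FF_p$. By Lemma~\ref{Hasse}, a local homomorphism of type $h$ has $pN$ lifts of level $1$, where $N=\Norm{\p}$. All but $p$ of them are wild with jump $1/m$. The discriminant exponent is
$$ \lambda_\p(\rho)=pm\int_{-1}^\infty\big(1-|\rho(\Gamma_\p^v)|^{-1}\big)\,dv. $$
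It suffices to check (\ref{RankinHyp}) near $s=2/a$. Let the type of $\rho$ have order $o$.

There are $O(1)$ tamely ramified $\rho$. They satisfy $\lambda_\p=pm(1-1/o)\geq2pm/3>a/2$, since $o$ and $m$ are at least $3$. If $\rho$ is wild, with jump $v\in\frac1o\ZZ$ and $k=\lceil v\rceil$, then
$$ \lambda_\p=pm-m/o+(p-1)mv\ \geq\ a+(k-1)(p-1)m. $$
By Lemma~\ref{Hasse} there are $O(N^k)$ such $\rho$, and $\lambda_\p=a$ forces $v=1/m$ and type $h$. At $s=2/a$, the remaining $\rho$ with $k=1$ contribute $O(N^{-1-2/a})$. Those with a given $k\geq2$ contribute $O(N^{-1-(k-1)\vartheta})$, where $\vartheta=2(p-1)m/a-1>0$. So (\ref{RankinHyp}) holds, the discriminant series has growth $(2/a,1)$, and Lemma~\ref{Tauber} applies.
\end{proof}

The exponent $2/a$ exceeds the one given by Malle's tame recipe, which is at most $3/(2pm)$. We turn to a group excluded from the second half of Theorem~\ref{main1}. For odd $p$, the dihedral group of order $2p^2$ has $d_P(h,n)\leq n$ and $d_P(-1,1)=1$, so $\alpha=2$ and $\beta=1$.

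\begin{prop}\label{obstacle}
Let $p$ be odd, $F=\FF_q(t)$, and let $G$ be dihedral of order $2p^2$. If $C(F,G;X)\ll X^2$, then $|\Cl_L[p]|$ is bounded on average over the quadratic extensions $L/F$, ordered by conductor.
\end{prop}
\begin{proof}
Apply Lemma~\ref{ModuleCount} with $\mf{m}=\mf{f}(L/F)$ and with $\Gal(L/F)$ acting by $-1$. For $B=C_p$ no $x\neq0$ is admissible, by (\ref{Order}) and the Riemann-Hurwitz formula. So there are $p\Norm{\mf{m}}$ cocycles. For $B=C_{p^2}$, the class of $y^p$ is admissible for every $y\in L^\times$ whose divisor is divisible by $p$; it is anti-invariant because $\Cl_F[p]=0$. So there are at least $p^2\Norm{\mf{m}}\,|\Cl_L[p]|$ cocycles. A nonsurjective lift lands in one of $p$ dihedral subgroups of order $2p$. Hence at least $p^2\Norm{\mf{m}}(|\Cl_L[p]|-1)$ lifts are surjective, and $\sum_{\Norm{\mf{f}(L/F)}=X}(|\Cl_L[p]|-1)\ll X$.
\end{proof}

The boundedness of this average is a Cohen-Lenstra statement at the characteristic (compare \cite{CEZB}), which we do not prove. We therefore leave the following open.

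\begin{conjecture}
The series $\Phi(F,G;s)$ has growth $(\alpha(G),\beta(F,G))$ whenever $P$ is abelian.
\end{conjecture}

\section{Notations and preliminaries}

Let $\Gamma$ be the absolute Galois group of $F$ and $g_F$ the genus. For each prime $\p$ we choose a prime of the separable closure above it, with decomposition group $\Gamma_\p$ and upper ramification groups $\Gamma_\p^v$. We write $N=\Norm{\p}$, and $\Norm{S}=\prod_{\p\in S}\Norm{\p}$ for a finite set $S$ of primes. Implied constants never depend on $\p$ or $S$. The letter $\eta$ denotes a positive number that may decrease from line to line.

Homomorphisms and cocycles are continuous. Each field counted by $\Phi(F,G;s)$ corresponds to $|\Aut(G)|$ epimorphisms $\Gamma\to G$. A homomorphism or cocycle on $\Gamma_\p$ has \emph{level} $n$ if it is trivial on $\Gamma_\p^n$. One on $\Gamma$ has \emph{module} $\mf{m}$ if it has level $v_\p(\mf{m})$ at every $\p$. We write $\one_0$ for the indicator function of level $0$, and $|\varphi|_1$ for the sum of the absolute values of a function $\varphi$.

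Let $\gamma_\p\in\Gamma_\p^0$ multiply the $m$-th roots of a uniformiser by $\xi$. The \emph{type} of $\psi\colon\Gamma_\p\to H$, and of each of its lifts, is $h=\psi(\gamma_\p)$. It determines $\psi$ on $\Gamma_\p^0$. The types at $\p$ are the elements with $h^N=h$, and each belongs to $|H|$ homomorphisms $\psi$. We keep $m$, $\xi$ and $\gamma_\p$ when passing to subgroups of $G$.

A chief series through $P$ gives quotients $G=G_k\to\dots\to G_0=H$, whose kernels $B_i=\ker(G_i\to G_{i-1})$ are simple $\FF_p[H]$-modules centralised by $P$. Fields of characteristic $p$ have $p$-cohomological dimension at most $1$. So every homomorphism from $\Gamma$ or $\Gamma_\p$ to $G_{i-1}$ lifts to $G_i$, and the cocycles with values in $B_i$ act simply transitively on its lifts.

If $\Delta$ is abelian of order prime to $p$, then $\ZZ_p[\Delta]$ is a product of unramified discrete valuation rings. Checking on cyclic modules, we see that finite $\ZZ_p[\Delta]$-modules satisfy
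\begin{equation}\label{HomCount}
|\Hom_\Delta(U,B)|=\prod_{i\geq1}\big|\Hom_\Delta(p^{i-1}U/p^iU,\ p^{i-1}B/p^iB)\big|=|\Hom_\Delta(B,U)|.
\end{equation}

\begin{lemma}\label{Upper}
Let $\varepsilon>0$. For a finite set $S$ of primes and functions $\varphi_\p\geq0$ on $\Hom(\Gamma_\p,G)$, we have
$$ \sum_{\substack{\rho\colon\Gamma\to G\\ \text{unramified outside }S}}\ \prod_{\p\in S}\varphi_\p(\rho)\ \ll\ \Norm{S}^\varepsilon\prod_{\p\in S}|\varphi_\p|_1. $$
Consequently $\sum_\rho\prod_\p w_\p(\rho)$ converges absolutely if $|w_\p-\one_0|_1\ll N^{-1-\eta}$.
\end{lemma}
\begin{proof}
We show that $O(\Norm{S}^\varepsilon)$ of these $\rho$ have given restrictions at $S$. Their images $\psi\colon\Gamma\to H$ differ by unramified homomorphisms, which leaves $O(1)$ choices. Let $L$ be the field of $\psi$. Two possible lifts from $G_{i-1}$ to $G_i$ differ by an unramified cocycle. There are at most $|B_i|\,|\Hom(\Cl_L,B_i)|$ of these, and Lemma~A of the appendix bounds this number. For the last claim, expand $\prod_\p(\one_0+(w_\p-\one_0))$.
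\end{proof}

\section{Hasse formula}

In this section $B$ is a finite $\ZZ_p[H]$-module, on which $\Gamma_\p$ acts through a homomorphism $\psi$ of type $h$.

\begin{lemma}\label{Hasse}
Let $n>0$ be real, or let $n=0$ and $h=1$. Then exactly $|B|\,N^{d_B(h,n)}$ cocycles $\Gamma_\p\to B$ have level $n$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Let $K/F_\p$ be the extension cut out by $\psi$, with group $\Delta$, maximal ideal $\PP$ and higher unit groups $U^{(j)}$. Its ramification index is the order $o$ of $h$. Since $p\nmid|\Delta|$, class field theory gives $H^1(\Gamma_\p,B)=\Hom_\Delta(K^\times,B)$, and level $n$ means triviality on $U^{(\lceil on\rceil)}$. The pro-$p$ completion of $K^\times$ is $\ZZ_p\times U^{(1)}$, and each class contains $|B/B^\Delta|$ cocycles. So the number in question is $|B|\,|\Hom_\Delta(U,B)|$ with $U=U^{(1)}/U^{(\lceil on\rceil)}$.

We use (\ref{HomCount}). As $(1+x)^p=1+x^p$, the $i$-th layer of $U$ has a filtration whose quotients are isomorphic to $\PP^j/\PP^{j+1}$ for $p\nmid j$ and $0<p^{i-1}j<on$. For an $\FF_p[\Delta]$-module $B'$, the trace pairing gives
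$$ \Hom_\Delta(\PP^j/\PP^{j+1},B')=\big(\PP^{-j}/\PP^{1-j}\otimes_{\FF_p}B'\big)^\Delta. $$
Here $\gamma_\p$ acts on the first factor by $\xi_o^{-j}$. By Galois descent, the dimension of this space over $\FF_N$ is the multiplicity of the eigenvalue $\xi_o^j$ of $h$ on $B'$. Summing over $i$ and $j$ gives $d_B(h,n)$.
\end{proof}

\begin{cor}\label{Properties}
\begin{enumerate}
\item[\textup{(a)}] We have $d_B(h^p,n)=d_B(h,n)$, $d_B(1,1)=0$, and $d_{B'}\leq d_B$ for submodules $B'$.
\item[\textup{(b)}] If $p^eB=0$, then $d_B(h,n+p^e)=d_B(h,n)+d_B(1,p^e)$.
\item[\textup{(c)}] For an integer $n\geq1$, a homomorphism $\Gamma_\p\to G_{i-1}$ has at most $|B_i|\,N^{n\dim B_i}$ lifts of level $n$ to $G_i$. If $n=1$ and its type fixes a nonzero vector of $B_i$, it has at most $|B_i|\,N^{\dim B_i-1}$.
\end{enumerate}
\end{cor}
\begin{proof}
The eigenvalues of $h$ are permuted by the $p$-th power map. Together with the definition and Lemma~\ref{Hasse}, this gives (a). A half-open interval of length $mp^{e-i+1}$ contains $(p-1)p^{e-i}$ integers prime to $p$ in each class modulo $m$, which gives (b). Finally, two lifts of level $n$ differ by a cocycle of level $n$, which gives (c).
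\end{proof}

\section{Lazard formula}\label{SecLazard}

Let $P$ have order $p^r$, exponent $p$ and class less than $p$. We count the local lifts of level $1$. For every $\FF_p$-algebra $R$, the Campbell-Hausdorff formula makes $\g\otimes R$ a group with neutral element $0$, and $\g=P$. The $p$-th power map of $R$ induces an endomorphism $\sigma$ of this group.

Fix $h\in H$ of order $o$ with $\g_0=0$. Let $\mc{R}$ be the space of finite sums
$$ f=\sum_{a>0,\ p\nmid a}D_a\tau^{-a},\qquad D_a\in\g_a. $$
Let $\mc{V}$ be the subspace of sums over $a<o$, and let $\mathrm{pr}\colon\mc{R}\to\mc{V}$ be the truncation. Note that $\dim\mc{V}\leq r$. The coordinates of a solution $y$ of $\sigma(y)=yf$ generate a Galois extension $E_f$ of $\Fb((\tau))$, and $\gamma\mapsto\gamma(y)y^{-1}$ maps its Galois group injectively to $P$. Let $u(f)$ be the largest upper jump of $E_f$, with $u(0)=0$, and let $\mc{M}=\{f\in\mc{R}:u(f)<o\}$.

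\begin{lemma}\label{Constructible}
The map $\mathrm{pr}$ is injective on $\mc{M}$, and $\mathrm{pr}(\mc{M})$ is constructible.
\end{lemma}
\begin{proof}
The function $u$ is constructible on each finite-dimensional subspace of $\mc{R}$. Indeed, $f$ defines a cover of the projective $\tau$-line. Over the geometric generic point of an irreducible subvariety, take its smooth model, a point above $\tau=0$ and a local parameter $\pi$. These data and the Galois action are defined over a finite extension of the function field. They specialise on a dense open subset, on which the orders of the functions $\gamma\pi-\pi$ are constant. Noetherian induction proves the claim.

Let $B=B_k$ be the central ideal of $\g$ at the end of the chief series. If $f,f'\in\mc{R}$ agree modulo $B$ and $z=f'-f$, then $E_z\subseteq E_fE_{f'}$. By Artin-Schreier theory, $u(z)$ is the degree of $z$ in $\tau^{-1}$. Hence
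$$ \deg(f'-f)\leq\max\{u(f),u(f')\}. $$
We now use induction on $|P|$. Two elements of $\mc{M}$ with the same truncation agree modulo $B$, so they agree by this inequality. Likewise, the elements of $\mc{M}$ have bounded degree modulo $B$. Lift these classes to $\mc{R}$ by a linear section that preserves degrees. Then $u$ is bounded on the lifts, and the inequality bounds the degree on $\mc{M}$. So $\mc{M}$ is constructible, and so is its image.
\end{proof}

We define $T(G)$ as the set of $h\in H$ with $\g_0=0$ and $\dim\mathrm{pr}(\mc{M})=r$. Applying $\sigma$ to the coefficients $D_a$ identifies the sets $\mc{M}$ belonging to $h^p$ and to $h$. Thus $T(G)$ is stable under $h\mapsto h^p$.

\begin{prop}\label{Dichotomy}
A homomorphism $\psi\colon\Gamma_\p\to H$ of type $h$ has $|P|N^r+O(N^{r-1})$ lifts of level $1$ to $G$ if $h\in T(G)$, and $O(N^{r-1})$ such lifts otherwise.
\end{prop}
\begin{proof}
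By Corollary~\ref{Properties}(c) we may assume $\g_0=0$. Let $\tau^o$ be a uniformiser of $F_\p$ and $K=\FF_{N^m}((\tau))$. Then $\psi$ factors through $\Delta=\Gal(K/F_\p)$. This group has order prime to $p$ and is generated by $\gamma_\p$ and the Frobenius $\phi$ fixing $\tau$. Let $\Gamma_\p$ act on $\g\otimes F_\p^{\mathrm{sep}}$ through both factors. Then $\gamma_\p$ fixes the elements of $\mc{R}$, while $\phi$ acts semilinearly on $\mc{R}$ and preserves $\mc{M}$.

Consider the pairs $(f,y)$ with $f\in\mc{R}^\phi$ and $\sigma(y)=yf$. Each gives a lift $\gamma\mapsto y\,\gamma(y)^{-1}\psi(\gamma)$ of $\psi$, and we claim that every lift arises from exactly one pair. For an elementary abelian group $B$ in place of $P$, with $\wp(x)=x^p-x$, this follows from
$$ H^1(\Gamma_\p,B)=(B\otimes K/\wp K)^\Delta,\qquad K/\wp K=\FF_p\oplus\bigoplus_{a>0,\ p\nmid a}\FF_{N^m}\tau^{-a},\qquad B^\Delta=0. $$
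In general let $B=B_k$. Every pair for $P/B$ extends to a pair for $P$, and the pairs for $B$ act simply transitively on its extensions. This action is compatible with that of the $B$-valued cocycles on the lifts, so the claim follows by induction.

Passing from $F_\p$ to $K$ multiplies positive upper jumps by $o$. So the lift has level $1$ exactly if $f\in\mc{M}$. By Lemma~\ref{Constructible}, the number of such lifts is $|P|\cdot|\mathrm{pr}(\mc{M})\cap\mc{V}^\phi|$, where $\mc{V}^\phi$ is an $\FF_N$-form of $\mc{V}$. Either $\mathrm{pr}(\mc{M})$ or its complement lies in a hypersurface of $\mc{V}$ that depends only on $h$. Such a hypersurface contains $O(N^{\dim\mc{V}-1})$ points of $\mc{V}^\phi$.
\end{proof}

The next proof bounds the ramification of a cover by splitting it over a small disc. This method goes back to Fontaine \cite{Fontaine} and Abbes and Saito \cite{AS}.

\begin{prop}\label{Small}
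Every small element lies in $T(G)$.
\end{prop}
\begin{proof}
Let $h$ be small and $x=\tau^{-1}$. Then $\mc{V}=\bigoplus_{0<a<o}\g_ax^a$ has dimension $r$. It generates a graded Lie algebra $\mc{L}$ concentrated in degrees less than $p$, so $\mc{L}\subseteq\mc{R}$. We show that $\mathrm{pr}(\mc{M})=\mc{V}$.

For a derivation $\partial$, the logarithmic derivative $\theta_\partial(f)=\sum_{j=0}^{p-2}(\ad f)^j(\partial f)/(j+1)!$ satisfies $\theta_\partial(ff')=\theta_\partial(f)+\Ad(f)\theta_\partial(f')$. For $\partial=x\,d/dx$ and $f=\sum D_ax^a\in\mc{L}$, its coefficient $\theta_a$ at $x^a$ is $aD_a$ plus brackets of earlier coefficients. Given any $D_a\in\g_a$ for $a<o$, we can therefore choose the $D_a$ with $o\leq a<p$ successively so that $f\in\mc{L}$ and $\theta_a=0$ for all $a\geq o$. It remains to show $u(f)<o$.

Put $w=f(x(1+Y))\,f(x)^{-1}$. Its coefficient at $x^a$ has degree at most $a$ in $Y$, so $w=\sum_{0<j<p}w_j(x)Y^j$. Moreover
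$$ \theta_{\partial/\partial Y}(w)=\sum_{0<a<o}\theta_ax^a(1+Y)^{a-1}. $$
The coefficient of $Y^{j-1}$ on the left is $jw_j$ plus brackets of earlier $w_i$ whose indices sum to $j$. By induction, $\deg w_j\leq j(o-1)$.

Let $|\cdot|$ be the absolute value of $E=E_f$, extended by the maximum norm in a basis of $\g$ adapted to the chief series. Since $\Ad(f)$ preserves $\mc{L}$, its entries have degree at most $p-2$ in $x$. Thus $\sigma(\Ad(y))=\Ad(y)\Ad(f)$ gives $|\Ad(y)|^{p-1}\leq|x|^{p-2}$. Together with the bound on $\deg w_j$, this yields
\begin{equation}\label{DiscBound}
|\Ad(y)w|<1\qquad\text{whenever } |Y|\leq|x|^{-o}.
\end{equation}

Suppose that $u=u(f)\geq o$. Write $E=\Fb((\pi))$ and $\tau=\Theta(\pi)$, and let $i\geq1$ be the last lower jump of $E$. The substitution $\pi\mapsto\pi_X=\pi(1+\pi^iX)$ is a ring homomorphism from $E$ to the Tate algebra $E\langle X\rangle$, which carries the Gauss norm. We denote it by a subscript $X$. By Weierstrass preparation, $\Theta(Z)-\tau$ is a unit times $\prod_\gamma(Z-\gamma\pi)$. Hence, by \cite[IV, \S3, Lemma 3]{Serre},
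$$ |\tau_X-\tau|\leq\prod_\gamma\max\big\{|\pi|^{i+1},|\gamma\pi-\pi|\big\}=|\tau|^{1+u}. $$
So $x_X=x(1+Y)$ with $|Y|\leq|x|^{-o}$. The element $z=y_Xy^{-1}$ vanishes at $X=0$ and satisfies $\sigma(z)=z\cdot\Ad(y)w$.

Each $z_j^p-z_j$ is thus a polynomial over $\FF_p$, without constant term, in the coordinates of $\Ad(y)w$ and the earlier coordinates of $z$. If these have norm less than $1$, then $|z_j|\leq1$ and the reduction of $z_j$ in $\Fb[X]$ is a constant, which must be $0$. So (\ref{DiscBound}) gives $|z|<1$ by induction. But an element $\gamma\neq1$ of the last ramification group satisfies $\gamma\pi=\pi(1+\pi^iX_0)$ with $|X_0|\leq1$. Then $z(X_0)=\gamma(y)y^{-1}$ is a nonzero element of $\g$ and has norm $1$. This is a contradiction.
\end{proof}

\section{Poisson formula}

Let $L/F$ be a finite abelian extension with group $\Delta$, and let $B$ be a finite $\Delta$-module of order prime to $|\Delta|$, with character group $B^\vee$. Put $\mc{X}=(L^\times\otimes B^\vee)^\Delta$. Class field theory identifies $H^1(\Gamma_\p,B)$ with $\Hom_\Delta(\prod_{\PP\mid\p}L_\PP^\times,B)$. This gives a pairing $\langle c,x\rangle_\p$ between local cocycles $c$ and elements $x\in\mc{X}$. For a function $\varphi_\p$ on local cocycles, put
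$$ \hat\varphi_\p(x)=|B|^{-1}\sum_c\varphi_\p(c)\langle c,x\rangle_\p. $$

\begin{prop}\label{Poisson}
Let the functions $\varphi_\p$ be summable, constant on cohomology classes, and equal to $\one_0$ for almost all $\p$. Then the sum over all global cocycles $c\colon\Gamma\to B$ satisfies
$$ \sum_c\prod_\p\varphi_\p(c)=\kappa\,|B|\sum_{x\in\mc{X}}\prod_\p\hat\varphi_\p(x). $$
Here $\kappa>0$ is independent of the $\varphi_\p$, and $\kappa=1$ if $B$ is a $p$-group.
\end{prop}
\begin{proof}
An element of $L$ that is an $n$-th power everywhere locally is an $n$-th power. Thus $\mc{X}$ is a discrete subgroup of $(\mathbf{A}_L^\times\otimes B^\vee)^\Delta$. The dual of the latter group is the restricted product of the groups $H^1(\Gamma_\p,B)$, and by class field theory the annihilator of $\mc{X}$ is $H^1(\Gamma,B)$. For finitely supported $\varphi_\p$, the claim is therefore Poisson summation. The general case follows by taking limits, since only a fixed finite set of $x$ contributes.

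To find $\kappa$ for a $p$-group $B$, let $\varphi_\p$ be the indicator function of the $|B|$ cocycles that become unramified over $L$. The left side is $|B|\,|\Hom_\Delta(\Cl_L^0,B)|$. The sum on the right counts the $x$ with trivial image in $\mathrm{Div}_L\otimes B^\vee$. These form the group $\mathrm{Tor}(\Cl_L,B^\vee)^\Delta=\Hom_\Delta(B,\Cl_L^0)$. So $\kappa=1$ by (\ref{HomCount}).
\end{proof}

Now let $B$ be a finite $\ZZ_p[H]$-module, let $\psi\colon\Gamma\to H$ have types $h_\p$, and let $L$ be the field cut out by the resulting action on $B$. Write $o_\p$ for the ramification indices of $L/F$. We call $x\in\mc{X}$ \emph{admissible} if it annihilates the cocycles of level $1$ at every prime. In that case, let $\nu_\p(x)\in\{1,2,\ldots,\infty\}$ be the supremum of the integers $n$ such that $x$ annihilates the cocycles of level $n$ at $\p$. The latter condition says that $x$ comes locally from $U_\PP^{(o_\p n)}\otimes B^\vee$ for all $\PP\mid\p$.

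If $pB=0$, then $x$ is an equivariant map $B\to L^\times/L^{\times p}$. Let $\Omega(x)$ be its image under the injection $y\mapsto dy/y$. Every $\omega\in\Omega(x)$ has at most simple poles, and
\begin{equation}\label{Order}
\ord_\PP\omega\geq o_\p n-1\qquad\text{if $x$ annihilates the cocycles of level $n\geq1$ at $\p$.}
\end{equation}

\begin{lemma}\label{ModuleCount}
If $\psi$ has module $\mf{m}$, then the number of cocycles $\Gamma\to B$ with module $\mf{m}$ is
$$ |B|\cdot\prod_{\p\mid\mf{m}}\Norm{\p}^{d_B(h_\p,v_\p(\mf{m}))}\cdot\big|\{x\text{ admissible}: v_\p(\mf{m})\leq\nu_\p(x)\text{ for all }\p\}\big|. $$
\end{lemma}
\begin{proof}
Apply Proposition~\ref{Poisson} to the indicator functions of level $v_\p(\mf{m})$ and use Lemma~\ref{Hasse}. For $\p\nmid\mf{m}$, the levels $0$ and $1$ define the same cocycles because $d_B(1,1)=0$.
\end{proof}

\begin{lemma}\label{Finite}
Suppose that $B$ is simple, or that $H$ acts trivially on $B$. As $\psi$ varies, only finitely many pairs $(L,x)$ occur in which $x\neq0$ is admissible. For each of them, $\nu_\p(x)$ has the same value at almost all $\p$.
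\end{lemma}
\begin{proof}
For a fixed action of $\Gamma$, the admissible $x$ lie in the finite group $\Hom_\Delta(B,\Cl_L^0)$ found above.

Let $B$ be simple and $0\neq\omega\in\Omega(x)$. For $1\neq\gamma\in\Delta$, the endomorphism $\gamma-1$ is bijective on $B$, hence on $\Omega(x)$. So if $\omega_0\neq0$ is a fixed differential of $F$, the function $z=\omega/\omega_0$ generates $L$. We have $\ord_\PP\omega_0=o_\p\ord_\p\omega_0+o_\p-1$, so (\ref{Order}) gives $\ord_\PP z\geq-o_\p\ord_\p\omega_0$. The minimal polynomial of $z$ has degree at most $m$, and its $i$-th coefficient therefore lies in the finite Riemann-Roch space of $i\operatorname{div}(\omega_0)$. This leaves finitely many $L$. By (\ref{Order}), $\nu_\p(x)=1$ unless $\omega$ vanishes above $\p$.

If $H$ acts trivially, then $L=F$. By treating the components of $x$ separately, we may assume $B=\ZZ/p^i$. Then $x$ is the class of some $y^{p^j}$ with $j<i$ and $y\notin F^{\times p}$. It annihilates the cocycles of level $n\geq1$ exactly if $y\in U_\p^{(\lceil n/p^j\rceil)}(F_\p^\times)^{p^{i-j}}$. For admissible $x$ this holds when $n\leq p^j$. For $n>p^j$ it forces $dy/y$ to vanish at $\p$. Hence $\nu_\p(x)=p^j$ for almost all $\p$.
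\end{proof}

\section{Euler formula}

We first sum Euler products over all $\psi\colon\Gamma\to H$. Let $\Lambda$ be a finite set of triples $(h,n,b)\in H\times\ZZ_{\geq1}\times\ZZ_{\geq0}$ that is stable under $h\mapsto h^q$. Let $s_0<\alpha$ satisfy $ns_0-b>1/2$ and $n\alpha-b\geq1$ for all triples. Call a triple \emph{extremal} if $n\alpha-b=1$, and let $\beta\geq0$ be the number of orbits of extremal triples. Let $w_\p(\psi;s)$, for $\psi\colon\Gamma_\p\to H$, be holomorphic functions on $\Re(s)>s_0$ that satisfy, uniformly in $s$,
\begin{equation}\label{Shape}
w_\p(\psi;s)=\one_0(\psi)+\sum_{n,b:\ (h,n,b)\in\Lambda}N^{b-ns}+O(N^{-1-\eta}),\qquad h\text{ the type of }\psi.
\end{equation}

\begin{prop}\label{Euler}
The series $\Xi(s)=\sum_\psi\prod_\p w_\p(\psi;s)$ converges absolutely for $\Re(s)>\alpha$.
\begin{enumerate}
\item[\textup{(a)}] For some $\ell\geq1$, the function $\Xi(s)\prod(1-q^{\ell(1+b-ns)})$ is holomorphic for $\Re(s)>s_0$. The product has one factor for each orbit in $\Lambda$.
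\item[\textup{(b)}] Suppose that $w_\p(\psi;s)>0$ for real $s\geq\alpha$. Let $\psi_0\colon\Gamma\to H$ be surjective and $R$ a finite set of primes. Then the subsum over the surjective $\psi$ that agree with $\psi_0$ at $R$ is $\gg(s-\alpha)^{-\beta}$ as $s\downarrow\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
The convergence follows because the types determine $\psi$ up to $O(1)$ choices. For $x\in F^\times\otimes H^\vee$, let $S(x)$ be the set of primes at which $x$ has nonzero valuation. The main term of (\ref{Shape}) is invariant under unramified twists. Therefore $\hat w_\p(x)\ll N^{-1-\eta}$ for $\p\in S(x)$. For $\p\notin S(x)$, the pairing $\langle\psi,x\rangle_\p$ depends only on the type, and
$$ \hat w_\p(x)=1+\sum_{(h,n,b)\in\Lambda,\ h^N=h}\langle h,x\rangle_\p\,N^{b-ns}+O(N^{-1-\eta}). $$
There are $O(m^{|S|})$ elements $x$ with $S(x)=S$. We apply Proposition~\ref{Poisson} with $L=F$ and $B=H$, replacing $w_\p$ by $\one_0$ outside a growing finite set. Dominated convergence gives $\Xi(s)=\kappa|H|\sum_x\prod_\p\hat w_\p(x)$ for $\Re(s)>\alpha$.

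Let $h$ have order $o$. Evaluating $x$ at $h$ gives a class $y\in F^\times/F^{\times o}$, and thus a Kummer character $\chi_{h,x}$ of $F(\xi_o)$, which is tame and unramified outside $S(x)$. We have $h^N=h$ exactly if $\p$ splits in $F(\xi_o)$. In that case, by the tame reciprocity law, the numbers $\langle h',x\rangle_\p$ for $h'$ in the orbit of $h$ are the values of $\chi_{h,x}$ at the primes above $\p$. Consequently
$$ \prod_\p\hat w_\p(x)=\Psi_x(s)\prod_{\text{orbits}}L(ns-b,\chi_{h,x}), $$
where $\Psi_x(s)$ is holomorphic and $O(\Norm{S(x)}^{-1-\eta})$ for $\Re(s)>s_0$.

If $\chi=\chi_{h,x}$ belongs to a constant field extension, then $L(z,\chi)$ is one of finitely many shifted zeta functions. Its poles in $\Re(z)>1/2$ are removed by the factor $1-q^{\ell(1-z)}$ for a suitable $\ell$. Otherwise, by Weil's theorem, $L(z,\chi)$ is a polynomial in $q^{-z}$ of degree $O(D)$, where $D=1+\log\Norm{S(x)}$, and its zeros lie on $\Re(z)=1/2$. For $\Re(z)\geq1/2+\eta$ we then obtain
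$$ |\log L(z,\chi)|\ll\sum_{j\geq1}\min\{q^j,Dq^{j/2}\}\,q^{-j(1/2+\eta)}\ll D^{1-2\eta}. $$
So $L(z,\chi)\ll\Norm{S(x)}^\varepsilon$ for every $\varepsilon>0$. After the poles are removed, the sum over $x$ converges uniformly. This proves (a).

For (b), enlarge $R$ so that $\psi_0$ is unramified outside $R$ and the groups $\psi_0(\Gamma_\p)$ with $\p\in R$ generate $H$. For $\p\notin R$, real $s>\alpha$ and a suitable constant $C$, we have
$$ w_\p\geq w_\p':=\max\Big\{0,\ \one_0+\sum_{(h,n,b)\text{ extremal}}N^{b-ns}-CN^{-1-\eta}\Big\}, $$
where $h$ is again the type. Enlarge $R$ further so that $CN^{-1-\eta}\leq1/2$ outside $R$. For $\p\in R$ let $w_\p'$ be the indicator function of the trivial homomorphism. Substituting $\psi=\psi_0\psi'$ shows that our subsum is $\gg\sum_{\psi'}\prod_\p w_\p'(\psi')$.

In the dual sum, only the finitely many $x$ with $S(x)\subseteq R$ occur. The term $x=0$ is $\gg(s-\alpha)^{-\beta}$. If $\chi_{h,x}$ is trivial for all extremal triples, then $x$ pairs trivially with the support of every $w_\p'$, so its term equals that of $x=0$. All other terms are $O((s-\alpha)^{1-\beta})$.
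\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Write $\alpha=\alpha(G)$ and $\beta=\beta(F,G)$. The pair $(h,1)$ with $h\neq1$, or the pair $(1,2)$, shows that $\alpha\geq1$. Fix $s_0$ with $\alpha-1/(2p^e)<s_0<\alpha$. For $\nu\in\{1,2,\ldots,\infty\}$ put
$$ u_{h,n}=N^{d_P(h,n)-ns},\qquad W_\p^\nu(h;s)=(1-N^{-s})\sum_{n\leq\nu}u_{h,n}, $$
where the sum starts at $n=0$ if $h=1$ and at $n=1$ otherwise. For $\Re(s)>s_0$ and $1\leq n\leq p^e$ we have $|u_{h,n}|\leq N^{-1/2-\eta}$. Corollary~\ref{Properties} gives $u_{1,1}=N^{-s}$ and $u_{h,n+p^e}=u_{h,n}u_{1,p^e}$. Hence $W_\p^\nu$ has the shape (\ref{Shape}), with the triples
\begin{equation}\label{Triples}
(h,n,d_P(h,n)),\qquad 1\leq n\leq\min\{\nu,p^e\},\quad(h,n)\neq(1,1).
\end{equation}
For fixed $s$ with $\Re(s)>\alpha$ we have $\sum_{n\geq1}|u_{h,n}|\ll N^{-1-\eta}$. So $\Phi(F,G;s)$ converges there, by Lemmas~\ref{Upper} and~\ref{Hasse}.

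\emph{Lower bound.} Choose an epimorphism $\psi_0\colon\Gamma\to H$ and a prime $\p_0$ at which it is trivial. Let $n_0$ be so large that $P$ embeds in $U\otimes\ZZ[H]$, where $U=U_{\p_0}^{(1)}/U_{\p_0}^{(n_0)}$. Let $\psi$ be any epimorphism that is trivial at $\p_0$, and let $\mf{m}$ be a module of $\psi$ divisible by $\p_0^{n_0}$. Let $M$ be the ray class group modulo $\mf{m}$ of the field of $\psi$, tensored with $\ZZ_p$.

The classes of cocycles with module $\mf{m}$ correspond to $\Hom_H(M,P)$, and surjective maps give surjective lifts. Now $M$ contains $U\otimes\ZZ[H]$ and hence $P$. By the theory of elementary divisors, $M$ has a direct summand with at most $\operatorname{rank}P$ generators that maps onto $P$. So the proportion of surjective lifts is at least $|P|^{-\operatorname{rank}P}$.

Summing $\Norm{\mf{m}}^{-s}$ over all modules of a homomorphism $\rho$ gives $\zeta_F(s)\Norm{\mf{f}(\rho)}^{-s}$. We keep only $x=0$ in Lemma~\ref{ModuleCount}. The condition $\p_0^{n_0}\mid\mf{m}$ changes one Euler factor by a bounded ratio. Thus Proposition~\ref{Euler}(b) gives
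\begin{equation}\label{Lower}
\Phi(F,G;s)\gg\sum_{\substack{\psi\text{ surjective}\\ \text{trivial at }\p_0}}\prod_\p W_\p^\infty(h_\p;s)\gg(s-\alpha)^{-\beta}\qquad(s\downarrow\alpha).
\end{equation}
In particular, the abscissa of convergence is $\alpha$.

\emph{Continuation.} We have $P=P^H\oplus[G,G]$. If $[G,G]$ is elementary abelian, then $P$ is a direct sum of modules $P_j$ to which Lemma~\ref{Finite} applies. Using Lemma~\ref{ModuleCount} for each of them and dividing by $\zeta_F(s)$, we obtain
\begin{equation}\label{Decomposition}
\sum_{\rho\colon\Gamma\to G}\Norm{\mf{f}(\rho)}^{-s}=|P|\sum_\psi\ \sum_{(x_j)\text{ admissible}}\ \prod_\p W_\p^{\nu_\p}(h_\p;s),\qquad\nu_\p=\min_j\nu_\p(x_j).
\end{equation}
Sort the terms by the set $J=\{j:x_j\neq0\}$, by the action of $\Gamma$ on the $P_j$ with $j\in J$, and by these $x_j$. By Lemma~\ref{Finite} there are finitely many classes. In each class, $\nu_\p$ has one value $\nu$ for almost all $\p$, and $\psi$ runs through a coset of $\Hom(\Gamma,H_J)$. Here $H_J$ is the subgroup of $H$ acting trivially on the $P_j$ with $j\in J$. So Proposition~\ref{Euler}(a) applies to each class, with the group $H_J$ and those triples (\ref{Triples}) that have $h\in H_J$. The finitely many exceptional primes are absorbed by the error term of (\ref{Shape}).

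Thus (\ref{Decomposition}) is meromorphic for $\Re(s)>s_0$. For suitable $\ell$ and $\delta$, its product with $(1-q^{\ell(\alpha-s)})^\beta$ is holomorphic for $\Re(s)>\alpha-\delta$.

Every subgroup of $G$ is isomorphic to some $P^*\rtimes H^*$ with $P^*\leq P$ and $H^*\leq H$, and its commutator subgroup is elementary abelian or trivial. Since $d_{P^*}\leq d_P$, the same conclusions hold for this subgroup, with the same $\alpha$, $\beta$ and $s_0$. By M\"obius inversion on the subgroup lattice, they hold for $\Phi(F,G;s)$. Finally, (\ref{Lower}) shows that the pole at $\alpha$ has order exactly $\beta$.
\end{proof}

\section{Rankin formula}

For nonabelian $P$ we have no identity like (\ref{Decomposition}), and we estimate the terms with $x\neq0$ instead. Let $P$ be any group of order $p^r>1$. Let $T\subseteq H$ be a union of $\beta\geq1$ orbits of $h\mapsto h^q$. We assume that the elements of $T$ have no nontrivial fixed point in $P$, and that each local $\psi$ with type in $T$ has $|P|N^r+O(N^{r-1})$ lifts of level $1$. Let $\one_T$ be the indicator function of the local homomorphisms of level $1$ with type in $T$.

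\begin{prop}\label{Rankin}
Let $a\geq1$ be an integer and $\alpha=(r+1)/a$. Let $\lambda_\p\colon\Hom(\Gamma_\p,G)\to\ZZ_{\geq0}$ be conjugation invariant and vanish exactly on the unramified homomorphisms. Suppose that
\begin{equation}\label{RankinHyp}
\big|N^{-s\lambda_\p}-\one_0-N^{-as}\one_T\big|_1\ll N^{-1-\eta}\qquad\text{for }\Re(s)>\alpha-\eta.
\end{equation}
Then the sum of $\prod_\p\Norm{\p}^{-s\lambda_\p(\rho)}$ over all epimorphisms $\rho\colon\Gamma\to G$ has growth $(\alpha,\beta)$.
\end{prop}
\begin{proof}
For a function $\varphi$ on $\Hom(\Gamma_\p,G_i)$, let $\bar\varphi$ be the function on $\Hom(\Gamma_\p,G_{i-1})$ obtained by summing over the lifts and dividing by $|B_i|$. Put $w_\p^{(k)}=N^{-s\lambda_\p}$ and $w_\p^{(i-1)}=\overline{w_\p^{(i)}}$, and let $b_i=\sum_{j>i}\dim B_j$.

The image of $\one_0$ under this operation is $\one_0$. By Corollary~\ref{Properties}(c), the image of $\one_T$ on $G_i$ is at most $N^{b_i}\one_T$. The same corollary and the assumption on $T$ show that the sums of these two functions differ by $O(N^{r-1})$. Therefore
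\begin{equation}\label{Stage}
w_\p^{(i)}=\one_0+N^{b_i-as}\one_T+e_\p^{(i)},\qquad|N^{b_i-as}\one_T|_1\ll N^{-1+a(\alpha-\Re(s))},\qquad|e_\p^{(i)}|_1\ll N^{-1-\eta}.
\end{equation}
Let $D_i(s)$ be the sum of $\prod_\p w_\p^{(i)}(\rho)$ over all $\rho\colon\Gamma\to G_i$ that map onto $H$. By Lemma~\ref{Upper} it converges absolutely for $\Re(s)>\alpha$. We claim that $D_i-|B_i|D_{i-1}$ is holomorphic for $\Re(s)>\alpha-\delta$, with some $\delta>0$.

Expand the product according to (\ref{Stage}). Its terms $\prod_\p\varphi_\p$ are indexed by disjoint finite sets $S$ and $R$, where $\varphi_\p$ is $N^{b_i-as}\one_T$ on $S$, $e_\p^{(i)}$ on $R$, and $\one_0$ elsewhere. Fix $S$, $R$ and $\bar\rho\colon\Gamma\to G_{i-1}$. We may assume that $\bar\rho$ is unramified outside $S\cup R$ and has types in $T$ on $S$. Choose a lift $\rho_0$ and apply Proposition~\ref{Poisson} to the functions $c\mapsto\varphi_\p(c\rho_0)$, with $B=B_i$. The terms with $x=0$ add up to $|B_i|D_{i-1}$. A term with $x\neq0$ has absolute value at most $|B_i|\prod_\p\overline{|\varphi_\p|}(\bar\rho)$. It vanishes unless $x$ annihilates the cocycles of level $1$ at all $\p\notin R$, since $\varphi_\p$ is invariant under these cocycles.

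Take such an $x$ and $0\neq\omega\in\Omega(x)$. By (\ref{Order}), $\ord_\PP\omega\geq o_\p-1$ outside $R$. For $\p\in S$ this inequality is strict. Indeed, inertia acts trivially on the differentials of order at least $o_\p-1$ modulo those of higher order, whereas it has no trivial quotient on $B_i$. Hence $\ord_\PP\omega-(o_\p-1)$ is at least $1$ above $S$, at least $-o_\p$ above $R$, and nonnegative elsewhere. The Riemann-Hurwitz formula gives
$$ 2g_F-2\ \geq\ \frac1m\sum_{\p\in S}\deg\p-\sum_{\p\in R}\deg\p,\qquad\text{so}\qquad\Norm{S}\ll\Norm{R}^m. $$
Moreover $x$ has valuation zero outside $R$. So the number of such $x$ is at most $(p^{m|R|}|\Cl_L[p]|)^{\dim B_i}$, which is $O(\Norm{S\cup R}^\varepsilon)$ by Lemma~A. Summing over $\bar\rho$ with Lemma~\ref{Upper}, we see that all terms with $x\neq0$ together are
$$ \ll\sum_{\Norm{S}\ll\Norm{R}^m}\Norm{S}^{-1+a(\alpha-\Re(s))+3\varepsilon}\,\Norm{R}^{-1-\eta+3\varepsilon}. $$
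Following Rankin, we insert the factor $(\Norm{R}^m/\Norm{S})^{\eta/(2m)}\gg1$ and drop the constraint. For small $\varepsilon$, the resulting series converges when $a(\alpha-\Re(s))<\eta/(4m)$. This proves the claim.

The functions $w_\p^{(0)}$ are positive for real $s$ and have the shape (\ref{Shape}), with $\Lambda=\{(h,a,r):h\in T\}$. By Proposition~\ref{Euler} and M\"obius inversion over the subgroups of $H$, the function $D_0$ has growth $(\alpha,\beta)$. By the claim, so has $D_k$.

It remains to remove the nonsurjective $\rho$ from $D_k$. Their images are subgroups $G^*$ with $|G^*\cap P|\leq p^{r-1}$. By Corollary~\ref{Properties}(c), only $O(N^{r-1})$ local homomorphisms to $G^*$ have level $1$. So (\ref{RankinHyp}) and Lemma~\ref{Upper}, applied to $G^*$, show that these terms converge absolutely for $\Re(s)>\alpha-\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
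By Propositions~\ref{Dichotomy} and~\ref{Small}, the set $T=T(G)$ is nonempty and satisfies the assumptions above. Let $\lambda_\p$ be the conductor exponent and $a=1$. By Proposition~\ref{Dichotomy} and Corollary~\ref{Properties}(c), the left side of (\ref{RankinHyp}) is
$$ \ll N^{r-1-\Re(s)}+\sum_{n\geq2}N^{n(r-\Re(s))}\ll N^{-3/2}\qquad\text{for }\Re(s)>r+3/4. $$
So Proposition~\ref{Rankin} applies.
\end{proof}

\section{Cauchy-Tauber formula}

The passage to coefficient sums is standard; compare \cite[Theorem A.5]{Lagemann2012}. We record it in a form that covers every residue class.

\begin{lemma}\label{Tauber}
Let $\sum c_nq^{-ns}$ have nonnegative coefficients and growth $(\alpha,\beta)$, with $\alpha>0$ and $\beta\geq1$. Then for some $\delta>0$,
$$ C_n:=c_0+\dots+c_n=q^{\alpha n}Q_j(n)+O\big(q^{(\alpha-\delta)n}\big)\qquad\text{for } n\equiv j\bmod\ell, $$
where every $Q_j$ is a polynomial of degree $\beta-1$ with positive leading coefficient.
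\end{lemma}
\begin{proof}
The series $\sum C_nt^n=(1-t)^{-1}\sum c_nt^n$ is meromorphic on a disc of radius larger than $q^{-\alpha}$. Its poles there have order at most $\beta$ and satisfy $(q^\alpha t)^\ell=1$. Cauchy's formula gives the expansion with $\deg Q_j\leq\beta-1$. Let $\gamma_j\geq0$ be the coefficient of $n^{\beta-1}$ in $Q_j$. Not all $\gamma_j$ vanish, since the pole at $q^{-\alpha}$ has order $\beta$. From $C_{n+1}\geq C_n$ we get $q^\alpha\gamma_{j+1}\geq\gamma_j$, so all $\gamma_j$ are positive.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
By Theorems~\ref{main1} and~\ref{main2}, Lemma~\ref{Tauber} applies to $\Phi(F,G;s)$, and $C_n=C(F,G;q^n)$.
\end{proof}

\appendix
\section{Cartier formula}

We prove the auxiliary bound used in Lemma~\ref{Upper} and Proposition~\ref{Rankin}. No priority is claimed for it.

\begin{lemmaA}
Let $\varepsilon>0$. If $L/F$ is Galois of degree dividing $m$ and unramified outside $S$, then $|\Cl_L[p]|\ll\Norm{S}^\varepsilon$. The constant depends only on $F$, $m$ and $\varepsilon$.
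\end{lemmaA}
\begin{proof}
The group $\Cl_L[p]$ is isomorphic to the group $W$ of differentials $dy/y$, where $y\in L^\times$ has divisor divisible by $p$. These differentials are regular and fixed by the Cartier operator $\mc{C}$, which is additive and satisfies $\mc{C}(z^p\omega)=z\,\mc{C}(\omega)$; see \cite{Serre1958}. Fix a nonconstant $t\in F$ and an integer $k\geq1$, and consider the additive map
$$ W^{k+1}\longrightarrow\Omega_L,\qquad(\omega_0,\ldots,\omega_k)\longmapsto\sum_{j=0}^kt^{jp^k}\omega_j. $$
If this sum vanishes, applying $\mc{C}^{k-i}$ gives $\sum_j(t^{p^i})^j\omega_j=0$ for $i=0,\ldots,k$. This is a Vandermonde system with distinct nodes $t^{p^i}$. So the map is injective.

The poles of the image are bounded by $kp^k$ times the pole divisor of $t$. Since $L/F$ is tame, the theorems of Riemann-Roch and Riemann-Hurwitz yield
$$ (k+1)\log|W|\leq C\,(\log\Norm{S}+kp^k), $$
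where $C$ depends only on $F$, $t$ and $m$. Now choose $k$ with $C/(k+1)\leq\varepsilon$.
\end{proof}

\end{document}
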